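# Optimal spike estimation from modulo-reduced measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the spike direction of a $k$-dimensional spiked Gaussian whose coordinates are observed modulo $\Delta$. For spike strength $\nu=\mathrm{poly}(k)$, Romanov and Ordentlich require $\Delta\gtrsim\sqrt{\log k}$ and polynomially many samples, and their error bound grows with $\nu$ once $\nu>k$. We attain the rate $\sqrt{k/(n\nu)}$, which is optimal even without folding. Our algorithm runs in polynomial time, works for every constant $\Delta>0$, and needs only $n\gtrsim\log k$ samples. We also find the sample complexity with its exact constant, the order of the smallest usable $\Delta$, and the exact threshold for blind unwrapping.

## 1. Previous work and new results

Let $u\in\mathbb S^{k-1}$ and $\nu\ge1$. We observe
$$Y_i=X_i \bmod \Delta,\qquad X_i=\sqrt\nu\,\xi_iu+Z_i,\qquad i=1,\dots,n,$$
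where the $\xi_i\sim N(0,1)$ and $Z_i\sim N(0,I_k)$ are independent. The loss is $d(\hat u,u)=\min_\pm\|\hat u\pm u\|$. Logarithms are natural.

### Previous work

To my knowledge, the best result is Theorem 1 of Romanov and Ordentlich [1]. Fix $M>12$ and let $\Delta\gtrsim M\sqrt{\log k}\vee\nu^{1/(2(k-1))}$. For a $1-O_M(k^{-10})$ fraction of directions, with probability $1-O(k^{-10})$, their estimator satisfies
$$d(\hat u,u)\lesssim\begin{cases}\nu^{-1/2}\big(\frac kn\vee\sqrt{\frac kn}\big)+\nu^{-1}k^{12-M^2},&1\le\nu\le k,\ n\gtrsim\log k,\\[3pt] \frac{\sqrt\nu}{n}+\frac{(\nu/k)^{1/4}}{\sqrt n}+\sqrt\nu\,k^{10.5-M^2},&k\le\nu\lesssim k^{2M^2-21}.\end{cases}$$
They also show that recovering $X_i$ itself requires $\Delta\gtrsim\sqrt{\log k}$. Their earlier algorithm for general covariances [2] has guarantees that degrade exponentially in $k$.

### New results

Let $\mathcal U_k$ be the set of unit vectors $u$ such that
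$$\|u\|_\infty\le\frac{\log k}{\sqrt k},\qquad \Big|\frac1k\sum_{j}\cos(t\sqrt k\,u_j)-e^{-t^2/2}\Big|\le k^{-1/3}\quad\text{for all }|t|\le e^{k^{1/4}}.\tag{1}$$
For large $k$ it has measure at least $1-e^{-c\log^2k}$ (Lemma 5). Running times count real arithmetic, elementary functions, Gaussian sampling and eigenvector computations as primitive operations.

**Theorem 1 (optimal rate).** Fix $A\ge1$ and $\Delta_0>0$. There are a constant $C=C(A,\Delta_0)$ and a randomized algorithm, which runs in time $(nk)^C$ and is not given $\nu$, with the following property. If
$$k\ge C,\quad u\in\mathcal U_k,\quad \Delta\ge\Delta_0,\quad 1\le\nu\le k^A,\quad n\ge C\log k,$$
then with probability at least $1-Ck^{-10}$,
$$d(\hat u,u)\le C\sqrt{\frac{k}{n\nu}}.$$
Conversely, let $u$ be uniform. Every estimator, even one given the $X_i$, has error at least $c\min\{1,\sqrt{k/(n\nu)}\}$ with probability at least $1-2^{1-k}-e^{-n/2}$. Here $c>0$ is absolute.

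Let $\kappa(\Delta)=\log\Delta-h(Z\bmod\Delta)$, where $Z\sim N(0,1)$ and $h$ is differential entropy. This is the capacity of the modulo-$\Delta$ Gaussian channel [3].

**Theorem 2 (exact sample complexity).** Fix $\Delta>0$, $\alpha>1$ and $\gamma\in(0,1)$. Let $\nu=k^\alpha$ be known, let $u$ be uniform, and put
$$n^*=\frac{\log(\nu/k)}{2\kappa(\Delta)}.$$

(a) If $n\le(1-\gamma)n^*$, every estimator has $\langle\hat u,u\rangle\to0$ in probability as $k\to\infty$.

(b) If $n\ge(1+\gamma)n^*$, some estimator has $d(\hat u,u)\to0$ in probability.

**Theorem 3 (smallest dynamic range).** Let $u$ be uniform.

(a) Fix $A\ge1$ and $c_0>0$. There is $C=C(A,c_0)$ such that, if $\Delta\ge c_0/\sqrt{\log k}$, $1\le\nu\le k^A$ and $n\ge k^C$, a polynomial-time algorithm attains $d(\hat u,u)\le k^{-A}$ with probability $1-O(k^{-10})$.

(b) If $\Delta=o(1/\sqrt{\log k})$ and $n\le k^{O(1)}$, then for any $\nu$ every estimator has $\langle\hat u,u\rangle\to0$ in probability.

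**Corollary 4 (blind unwrapping).** Fix $A\ge1$ and $\epsilon\in(0,1)$. Let $u\in\mathcal U_k$, $1\le\nu\le k^A$ and $C(A,\epsilon)\log k\le n\le k^A$. If $\Delta\ge(1+\epsilon)\sqrt{8\log(nk)}$, a polynomial-time algorithm that knows neither $u$ nor $\nu$ recovers all the $X_i$ exactly with probability $1-o(1)$. If $\Delta\le(1-\epsilon)\sqrt{8\log(nk)}$, every method succeeds with probability $o(1)$, even given $u$ and $\nu$.

For $\nu=\mathrm{poly}(k)$ the comparison is as follows.

| | [1] | Theorem 1 |
|---|---|---|
| Dynamic range | $\gtrsim\sqrt{\log k}$ | any constant |
| Samples for small error, $\nu\ge k$ | $\sqrt\nu$ | $\log k$ |
| Samples for small error, $\nu\le k$ | $k/\sqrt\nu$ | $(k/\nu)\vee\log k$ |
| Coefficient of $n^{-1/2}$, $\nu\ge k$ | $(\nu/k)^{1/4}$ | $(k/\nu)^{1/2}$ |
| Error bound as $n\to\infty$ | positive | zero |

I have not optimized the constants or the running-time exponent, which depend on $A$ and $\Delta_0$. The estimator in Theorem 2(b) uses exhaustive search. I do not know whether the exact constant in $n^*$ is attainable in polynomial time.

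### Method and credits

The estimator of [1] discards every sample outside a ball. We instead test which short integer combinations of the samples cancel the signal. These approximate relations determine $(\xi_i)$ up to scale, after which each coordinate of $u$ is a one-dimensional problem.

Integer combinations of folded data underlie integer forcing [4], and integer relations were used for few-sample regression in [5]. Lemma 6 is a bounded-interval form of Hyers–Ulam stability, going back to Skof [6]. Lemma 7 is a sparse relative of the subset-sum theorems in [7, 8]. Unwrapping followed by PCA was suggested, without analysis, in [1]. We also use Gaussian cloning [9], bias correction by simulation [10], and the soft-covering argument [11]. The versions needed here are proved below.

## 2. Preliminaries

From now on we multiply the data by $\sigma=2\pi/\Delta$, so that
$$Y_{ij}=\xi_i\theta_j+\sigma Z_{ij}\pmod{2\pi},\qquad\theta=\sigma\sqrt\nu\,u,\qquad L:=\|\theta\|/\sqrt k.$$
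The samples are the rows of this matrix. Data modulo $\Delta$ determine data modulo $\Delta/q$ for each positive integer $q$. Hence an algorithm for $\Delta\ge\Delta_0$ may assume $\Delta\in[\Delta_0,2\Delta_0)$.

Let $f(y)=\sum_{l\in\mathbb Z}e^{-\sigma^2l^2/2}e^{\mathrm ily}$. This is the smooth, positive density of $\sigma Z\bmod2\pi$ relative to the uniform probability measure. With respect to that measure, $\kappa=\int f\log f$.

We use the standard Hoeffding, Chernoff, Bernstein and Gaussian concentration inequalities. We also use the Davis–Kahan bound [12]: if $M$ is symmetric and $s>0$, a top unit eigenvector $\hat u$ of $M$ satisfies
$$d(\hat u,u)\le3\|M-suu^\top\|/s.\tag{2}$$
Throughout, $k$ is large, and "w.h.p." means with probability $1-O(k^{-10})$. Constants $c,C$ may depend on the fixed parameters of the result being proved. Ties are broken by a fixed rule.

**Lemma 5.** $\mathcal U_k$ has measure at least $1-e^{-c\log^2k}$.

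*Proof.* Write $u=g/\|g\|$ with $g\sim N(0,I_k)$, and put $\varphi(t)=\frac1k\sum_j\cos(tg_j)$. Outside an event of probability $e^{-c\log^2k}$:

- $|\|g\|/\sqrt k-1|\le k^{-2/5}$ and $\|g\|_\infty\le\frac12\log k$;
- by Hoeffding's inequality, $|\varphi(t)-e^{-t^2/2}|\le\frac12k^{-1/3}$ for all $t\in k^{-1}\mathbb Z$ with $|t|\le3e^{k^{1/4}}$.

In that case $\varphi$ is 2-Lipschitz. Multiplying $t$ by $1+O(k^{-2/5})$ changes $e^{-t^2/2}$ by $O(k^{-2/5})$, uniformly in $t$. This gives (1). ∎

**Lemma 6.** Let $F:[-B,B]\to\mathbb R$ be bounded, with $|F(s)+F(t)-F(s+t)|\le\delta$ whenever $s,t,s+t\in[-B,B]$. Then there is $\lambda$ such that $|F(t)-\lambda t|\le5\delta$ on $[-B,B]$.

*Proof.* Subtract a linear function so that $F(B)=0$, and let $M=\sup_{[0,B]}|F|$. For $t\in[0,B/2]$, comparison with $F(2t)$ gives $|F(t)|\le(M+\delta)/2$. For $t\in[B/2,B]$, we get $|F(t)|\le|F(B-t)|+\delta\le(M+3\delta)/2$. Hence $M\le3\delta$. Since $|F(0)|\le\delta$, we also have $|F(-t)|\le|F(t)|+2\delta$. ∎

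**Lemma 7.** Let $b\ge3$ and $r\ge1$ be integers, $0<\eta\le1$, and $v\sim N(0,I_{br})$. With probability at least $1-e^{-br/2}-8\pi\sqrt r\,(2/b)^r/\eta$, every $s$ with $|s|\le(\log b)^{-1/2}$ is within $\eta$ of $\langle a,v\rangle$ for some $a\in\mathbb Z^{br}$ with $\|a\|\le2\sqrt r$.

*Proof.* Split the coordinates into blocks $J_1,\dots,J_r$ of size $b$. From each block draw two independent, uniformly random signed basis vectors, and let $a$ be the sum of all $2r$ of them. Then $\|a\|^2\le4r$. Given $v$, the characteristic function of $\langle a,v\rangle$ is
$$\Phi(t)=\prod_{l}\varphi_l(t)^2\ge0,\qquad\varphi_l(t)=\frac1b\sum_{i\in J_l}\cos(tv_i).$$
The function $\chi(x)=(1-|x|/\eta)_+$ has Fourier transform $\hat\chi(t)=\eta\big(\frac{\sin(\eta t/2)}{\eta t/2}\big)^2\ge0$, with $\int\hat\chi=2\pi$. It suffices to prove positivity of
$$2\pi\,\mathbb E_a\chi(\langle a,v\rangle-s)=\int\hat\chi(t)\Phi(t)\cos(st)\,dt.$$

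With probability at least $1-e^{-br/2}$ we have $\|v\|^2\le4br$. Using $\varphi_l^2\ge2\varphi_l-1$, we then get $\Phi(t)\ge1-t^2\|v\|^2/b\ge1-4rt^2$. So the integrand is at least $\eta/2$ on $|t|\le1/(4\sqrt r)$. It is nonnegative on $|t|\le\sqrt{\log b}$, so this range contributes at least $\eta/(4\sqrt r)$.

For $|t|>\sqrt{\log b}$ we have $\mathbb E_v\varphi_l(t)^2\le e^{-t^2}+1/b\le2/b$. The integral of $\hat\chi\Phi$ over this range does not depend on $s$ and has mean at most $2\pi(2/b)^r$. Markov's inequality finishes the proof. ∎

Let $m\le N$ and $R\ge1$. Call $v\in\mathbb R^N$ **$(m,R,\eta)$-rich** if every $s$ with $|s|\le\|v\|_\infty$ is within $\eta$ of $\langle a(s),v\rangle$, for some $a(s)\in\mathbb Z^N$ supported on the first $m$ coordinates with $\|a(s)\|\le R$.

Let $\mathcal A$ be the set of $a\in\mathbb Z^N$ with $\|a\|\le3R$ and at most one nonzero coordinate beyond the first $m$.

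**Lemma 8 (recovery from relations).** Let $v$ be $(m,R,\eta)$-rich, with $\frac12\le\|v\|/\sqrt N\le2$. Let $\delta\le10^{-3}$, and suppose
$$\{a\in\mathcal A:|\langle a,v\rangle|\le3\eta\}\subseteq\mathcal R\subseteq\{a\in\mathcal A:|\langle a,v\rangle|\le\delta\}.$$
From $\mathcal R$ alone, $N$ linear programs yield a vector $x$ with $\|x-\lambda v\|_\infty\le18\delta$ for some $\lambda$ with $\frac13\le|\lambda|\le3$.

*Proof.* Let $x^0$ minimize $\max_{a\in\mathcal R}|\langle a,x^0\rangle|$ subject to $\|x^0\|_\infty=1$. This takes one linear program for each choice of a coordinate set equal to 1. Output $x=\sqrt N\,x^0/\|x^0\|$.

Put $x'=\|v\|_\infty x^0$. Comparison with $v/\|v\|_\infty$ gives $|\langle a,x'\rangle|\le\delta$ for all $a\in\mathcal R$. The vectors $a(s)+a(t)-a(s+t)$ lie in $\mathcal R$. Hence Lemma 6 applies to $F(s)=\langle a(s),x'\rangle$ and gives a slope $\lambda'$. The vectors $e_i-a(v_i)$ also lie in $\mathcal R$, so $\|x'-\lambda'v\|_\infty\le6\delta$.

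Since $\|x'\|_\infty=\|v\|_\infty\ge\frac12$, we have $||\lambda'|-1|\le12\delta$. Thus $\|x'\|/\sqrt N\in[0.48,2.04]$, and rescaling gives the claim. ∎

## 3. Proof of Theorem 1

Assume $\Delta\in[\Delta_0,2\Delta_0)$. Then $\sigma$ and $\rho=e^{-\sigma^2/2}$ are bounded above and below by positive constants. Also $\|\theta\|\ge\sigma$, and $\|\theta\|_\infty\le L\log k=o(k^A)$.

### 3.1 A good event for the first rows

Put $N=n$ if $n\le2k^{1/5}$, and $N=\lfloor k^{1/5}\rfloor$ otherwise. We may assume $N\ge C_1\log k$ with $C_1$ as large as needed. In §3.1–3.2 we use only the first $N$ rows, and $\xi=(\xi_1,\dots,\xi_N)$. Set
$$r=\Big\lfloor\frac{\log k}{405\sigma^2}\Big\rfloor,\quad R=3\sqrt r,\quad m=br,\quad\eta=k^{-A-1},\quad w=\frac\rho{30},\quad\tau=\frac{w^2}{100},$$
where $b$ is a large integer constant, chosen before $C_1$. Since $\sum_{z\in\mathbb Z}e^{-z^2}<2$,
$$|\mathcal A|\le Ne^{9R^2}2^{m+1}\le k^C,$$
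and $\mathcal A$ can be listed in polynomial time. For $a\in\mathcal A$ define
$$\Psi(a)=e^{\sigma^2\|a\|^2/2}\,\frac1k\sum_{j=1}^k\cos\Big(\sum_{i\le N}a_iY_{ij}\Big).$$
The exponential factor is at most $k^{1/10}$.

**Lemma 9.** The following hold w.h.p.

1. $\frac12\le\|\xi\|/\sqrt N\le2$, $\|\xi\|_\infty\le5\sqrt{\log k}$, and at least $N/4$ of the $|\xi_i|$ exceed 1.
2. $\xi$ is $(m,R,\eta)$-rich.
3. $|\Psi(a)-e^{-L^2\langle a,\xi\rangle^2/2}|\le2k^{-1/3}$ for all $a\in\mathcal A$.
4. $|\frac1N\sum_i\cos(h\xi_i+\sigma Z_{ij})-\rho e^{-h^2/2}|\le\rho\tau$ for all $j$ and all $|h|\le k^{A+1}$.
5. $\frac1N\sum_i\xi_i^2[\cos(\sigma Z_{ij})-\min(2,9w|\xi_i|)]\ge\rho/4$ for all $j$.
6. The vector with entries $S_j=\frac1N\sum_i\xi_i\sin(\sigma Z_{ij})$ has $\|S\|\le C\sqrt{k/N}$ and $\|S\|_\infty\le C\sqrt{(\log k)/N}$.

*Proof.* Item 1 follows from standard tail bounds.

For item 2, let $s_0=(\log b)^{-1/2}$. For large $b$, the conclusion of Lemma 7 holds w.h.p. for $(\xi_1,\dots,\xi_m)$. The number of $i\le m$ with $\xi_i\in[s_0/2,s_0]$ is binomial with mean at least $rbs_0/10$, so for large $b$ it is w.h.p. at least $r$. Given $|s|\le5\sqrt{\log k}$, add or subtract distinct such $\xi_i$ until the remainder lies in $[-s_0,s_0]$. This uses at most $10\sqrt{\log k}/s_0\le r$ of them. Approximate the remainder by Lemma 7. The total coefficient vector has norm at most $\sqrt r+2\sqrt r=R$.

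For item 3, condition on $\xi$ satisfying item 1. Then $\Psi(a)$ is an average of $k$ independent terms bounded by $k^{1/10}$, with mean $\frac1k\sum_j\cos(\langle a,\xi\rangle\theta_j)$. Apply (1), Hoeffding's inequality and a union bound.

For item 4, apply Hoeffding's inequality on a net of $k^{O(1)}$ values of $h$. By item 1, the difference is 3-Lipschitz in $h$.

In item 5 the summands are i.i.d. and subexponential, with mean at least $\rho-9w\,\mathbb E|\xi_1|^3\ge\rho/2$. Apply Bernstein's inequality.

For item 6, given $\xi$ as in item 1, the $S_j$ are independent, centered and subgaussian with variance proxy $4/N$. ∎

Assume these events. The algorithm declares the spike **weak** if $Q:=1-\frac1N\sum_i\Psi(e_i)\le k^{-1/20}$, and **strong** otherwise. Items 1 and 3 give
$$\tfrac14(1-e^{-L^2/2})-2k^{-1/3}\le Q\le2L^2+2k^{-1/3}.$$
So "weak" implies $L\le3k^{-1/40}$, and "strong" implies $L\ge\frac12k^{-1/40}$.

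### 3.2 A first estimate in the strong case

This subsection is deterministic given the events of Lemma 9.

Let $\mathcal R=\{a\in\mathcal A:\Psi(a)\ge1-3k^{-1/3}\}$. By item 3, Lemma 8 applies with $\delta=4k^{-1/6}/L$. It returns $x=\lambda\xi+\zeta$ with $\frac13\le|\lambda|\le3$ and $\|\zeta\|_\infty\le72k^{-1/6}/L$. With $T_0=3L\log k+2$,
$$T_0\|\zeta\|_\infty\le k^{-1/8}.\tag{3}$$

Put $\vartheta=\theta/\lambda$, so that $\|\vartheta\|_\infty\le T_0-2$. For each column $j$ define
$$G_j(t)=\frac1N\sum_i\cos(Y_{ij}-tx_i)=\frac1N\sum_i\cos\big(\lambda(\vartheta_j-t)\xi_i+\sigma Z_{ij}-t\zeta_i\big).$$
By item 4 and (3),
$$\big|G_j(t)/\rho-e^{-\lambda^2(t-\vartheta_j)^2/2}\big|\le2\tau\qquad\text{for }|t|\le T_0.\tag{4}$$

On the grid $k^{-1}\mathbb Z$, the algorithm finds the point $t_j\in[-k^A,k^A]$ of *smallest absolute value* with $G_j(t_j)\ge\rho(1-3\tau)$. It then lets $\tilde\theta_j$ maximize $G_j$ over the grid points in $[t_j-2w,t_j+2w]$.

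Let $t^*$ be the grid point nearest to $\vartheta_j$. By (4), $t^*$ passes the test, so $|t_j|\le|t^*|\le T_0$. Applying (4) at $t_j$ gives $|t_j-\vartheta_j|\le10\sqrt\tau=w$. The search interval therefore contains $t^*$ and lies within $3w$ of $\vartheta_j$. On this interval, item 5 and (3) give
$$-G_j''(t)=\frac1N\sum_ix_i^2\cos(Y_{ij}-tx_i)\ge\frac{\lambda^2\rho}4-o(1)\ge\frac\rho{40}.$$

Since $G_j(\tilde\theta_j)\ge G_j(t^*)$, Taylor's theorem yields $|\tilde\theta_j-t^*|\le(80/\rho)|G_j'(t^*)|$. By (3) and item 1, $G_j'(t^*)=\lambda S_j+O(k^{-1/8})$. As $k^{-1/8}\le N^{-1/2}$, item 6 gives
$$\|\tilde\theta-\theta/\lambda\|\le C\sqrt{k/N},\qquad\|\tilde\theta-\theta/\lambda\|_\infty\le C\sqrt{(\log k)/N}.\tag{5}$$
If $N=n$, output $\tilde\theta/\|\tilde\theta\|$. Its error is at most $C\sqrt{k/n}/\|\theta\|$, as required.

### 3.3 Decoding one row

Two cases remain. In each we define a map $D:(\mathbb R/2\pi\mathbb Z)^k\to\mathbb R^k$ with $\|D\|\le k^{A+1}$, and select $n'\ge n/2$ rows independent of $D$.

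*Weak case.* Take $D\equiv0$ and all $n$ rows. We will show that this choice succeeds w.h.p. whenever $L\le3k^{-1/40}$, so there is no need to condition on the verdict.

*Strong case with $N<n$.* Condition on the first $N$ rows and use the others. By (5), $\|\tilde\theta-\theta/\lambda\|_\infty\le k^{-1/11}$. Put $D(y)=\hat s\,\tilde\theta$, where $\hat s$ maximizes $\frac1k\sum_j\cos(y_j-s\tilde\theta_j)$ over $s\in k^{-A-1}\mathbb Z$ with $|s|\le4\log k$.

In §3.3–3.5, $\xi\sim N(0,1)$ and $Z\sim N(0,I_k)$ describe one fresh row.

**Lemma 10.** If $\|\theta'-\theta\|\le1/k$ and $\sigma'\in\{\sigma,\sqrt3\sigma\}$, then
$$\Pr\big(\|\xi\theta'-D(\xi\theta'+\sigma'Z)\|_\infty>k^{-1/50}\big)\le3e^{-(\log k)^2/2}.$$

*Proof.* Except with probability $2e^{-(\log k)^2/2}$, we have $|\xi|\le\log k$. Fix such a $\xi$. In the weak case, $\|\xi\theta'\|_\infty=O(k^{-1/40}\log^2k)$, which suffices.

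In the strong case, replacing $\theta'$ by $\theta$ and $\tilde\theta$ by $\theta/\lambda$ changes the objective by $O(k^{-1/12})$. By (1) and Hoeffding's inequality, outside an event of probability $e^{-k^{1/4}}$, the objective equals
$$e^{-\sigma'^2/2}e^{-L^2(\xi-s/\lambda)^2/2}+O(k^{-1/12})$$
at every grid point $s$. Comparing $\hat s$ with the grid point nearest to $\lambda\xi$ gives $L|\xi-\hat s/\lambda|=O(k^{-1/24})$. Hence $\|\xi\theta'-\hat s\tilde\theta\|_\infty=O(k^{-1/24}\log k)$. ∎

### 3.4 Linearizing the observations

At constant $\Delta$ a row cannot be unwrapped exactly. We construct nearly unbiased substitutes for it.

Given a row $Y$, draw independent $g^0,g^1,g^2\sim N(0,I_k)$ with average $\bar g$. Set
$$Y^l=Y+\sqrt3\,\sigma(g^l-\bar g)\pmod{2\pi},\qquad l=0,1,2.$$
The three total noise vectors are jointly Gaussian, with cross-covariances $[\sigma^2+3\sigma^2(\mathbf 1_{l=l'}-\frac13)]I_k$. They are therefore independent $N(0,3\sigma^2I_k)$ vectors.

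Let $p$ be a large constant. Composing a Taylor polynomial of $\arcsin$ with $\sin$ gives a trigonometric polynomial $q$ with $|q(h)-h|\le C_p|h|^p$ for $|h|\le1$. Multiply its $l$-th Fourier coefficient by $e^{3\sigma^2l^2/2}$. The result is a trigonometric polynomial $\psi$, bounded by a constant, with $\mathbb E\psi(h+\sqrt3\sigma Z_1)=q(h)$.

Applying $\psi$ coordinatewise, define
$$V^l=D(Y^0)+\psi\big(Y^l-D(Y^0)\big),\qquad l=1,2.$$
Then $\|V^l\|\le K:=k^{A+2}$, and
$$V^l=\xi\theta+\beta+W^l,\qquad\text{where }\beta=q(h)-h,\quad h=\xi\theta-D(Y^0).$$
Given $(\xi,Y^0)$, all entries of $W^1$ and $W^2$ are independent, centered and bounded by a constant. Write
$$V^1(V^2)^\top=(\xi\theta+W^1)(\xi\theta+W^2)^\top+E.$$
The first term has mean $\theta\theta^\top$, and $\|E\|_F\le CK(1+|\xi|)\|\beta\|$.

We always have $\|\beta\|\le CK(1+|\xi|)$. Outside the exceptional event of Lemma 10, we have $\|\beta\|\le C_p\,k^{1/2-p/50}$. That event has superpolynomially small probability. So, by Cauchy–Schwarz, a large enough $p=p(A)$ ensures
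$$\mathbb E\|E\|_F^2\le K^{-40}.\tag{6}$$

Keeping $D$ fixed, define
$$\Gamma(\theta')=\mathbb E_{\theta'}[V^1(V^2)^\top]-\theta'\theta'^\top,$$
where the row is generated with $\theta'$ in place of $\theta$. This matrix is symmetric and is an even function of $\theta'$. The proof of (6) applies to every $\theta'$ covered by Lemma 10, so
$$\|\Gamma(\theta')\|_F\le K^{-20}\qquad\text{for }\|\theta'-\theta\|\le1/k.\tag{7}$$

Let $\hat M$ be the symmetric part of $\frac1{n'}\sum_iV_i^1(V_i^2)^\top$, and let $\bar s=\frac1{n'}\sum_i\xi_i^2$. W.h.p. $\bar s\in[\frac14,4]$ and
$$\Big\|\frac1{n'}\sum_i\xi_iW_i^l\Big\|\le C\sqrt{\frac kn},\qquad\Big\|\frac1{n'}\sum_iW_i^1(W_i^2)^\top\Big\|\le C\Big(\sqrt{\frac kn}+\frac kn\Big).$$
To see these two bounds, condition on all the $(\xi_i,Y_i^0)$. For fixed unit vectors $v,v'$, the variable $\langle W_i^l,v\rangle$ is centered and $C$-subgaussian, and $\langle W_i^1,v\rangle\langle W_i^2,v'\rangle$ is centered and $C$-subexponential. Apply the Hoeffding and Bernstein inequalities on a $\frac14$-net of the sphere of size at most $9^k$.

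By (6) and Chebyshev's inequality, w.h.p. $\|\frac1{n'}\sum_iE_i-\Gamma(\theta)\|_F\le1/\sqrt{n'}$. Therefore
$$\|\hat M-\Gamma(\theta)-\bar s\,\theta\theta^\top\|\le C\Big(\|\theta\|\sqrt{\frac kn}+\frac kn\Big).\tag{8}$$

In §3.5 we compute a symmetric $\hat\Gamma$ with $\|\hat\Gamma-\Gamma(\theta)\|\le2/\sqrt{n'}$ w.h.p. The algorithm outputs a top eigenvector of $\hat M-\hat\Gamma$. Put $\varepsilon=\sqrt{k/n}/\|\theta\|$. By (2) and (8), the error is at most
$$\min\{2,\,C(\varepsilon+\varepsilon^2)\}\le C'\sqrt{k/(n\nu)}.$$

### 3.5 Removing the bias

If $n'\le K^{40}$, take $\hat\Gamma=0$ and use (7). Suppose now that $n'>K^{40}$.

First, $\Gamma$ is almost constant near $\theta$. The matrix $V^1(V^2)^\top$ is a fixed measurable function, bounded by $K^2$, of three independent Gaussian vectors with mean $\xi\theta'$. Differentiating their densities shows that the second derivatives of $\Gamma$ in unit directions have Frobenius norm at most $CK^2$. Taylor's formula with step $K^{-11}$, together with (7), then shows that $\Gamma$ is $CK^{-9}$-Lipschitz on the ball of radius $1/(2k)$ about $\theta$.

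For symmetric $M$, let $\operatorname{top}(M)$ be a top unit eigenvector multiplied by $\sqrt{\lambda_{\max}(M)_+}$. By (2), Weyl's inequality and $\|\theta\|\ge\sigma$,
$$d(\operatorname{top}(M),\theta)\le C\|M-\theta\theta^\top\|.$$
Iterate
$$\theta^{(0)}=\operatorname{top}(\hat M),\qquad\theta^{(t+1)}=\operatorname{top}(\hat M-\hat\Gamma_t),$$
where $\hat\Gamma_t$ is the symmetrized Monte Carlo estimate of $\Gamma(\theta^{(t)})$ from $(n')^3$ freshly simulated rows.

Let $T=\lceil\log_2n'\rceil$. By Chebyshev's inequality, w.h.p. every Monte Carlo error for $t\le T$ is at most $1/\sqrt{n'}$, and $\|\hat M-\theta\theta^\top-\Gamma(\theta)\|_F\le K^4/\sqrt{n'}$. Thus $d_t=d(\theta^{(t)},\theta)$ satisfies $d_0\le CK^{-16}$ and, as long as $d_t\le1/(2k)$,
$$d_{t+1}\le CK^4/\sqrt{n'}+CK^{-9}d_t.$$
By induction $d_t\le1/(2k)$ for all $t\le T$, and $d_T\le C'K^4/\sqrt{n'}$. The Lipschitz bound shows that $\hat\Gamma=\hat\Gamma_T$ has the required accuracy.

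Every step takes polynomial time and none uses $\nu$. This proves the upper bound.

### 3.6 The lower bound

Reveal all the $X_i$ and $\xi_i$. A sufficient statistic for $u$ is then $y\sim N(\mu u,I_k)$, where $\mu^2=\nu\sum_i\xi_i^2$. A ball of radius $\varepsilon$ for $d$ has measure at most $(C\varepsilon)^{k-1}$. Bounding the likelihood by its supremum over $u$, we get, given the $\xi_i$,
$$\Pr(d(\hat u,u)\le\varepsilon)\le(C\varepsilon)^{k-1}(2\pi)^{-k/2}\int_{\mathbb R^k}e^{-(\|y\|-\mu)^2/2}dy\le\big(C'\varepsilon(1+\mu/\sqrt k)\big)^{k-1}.$$
The last step uses polar coordinates, $|\mathbb S^{k-1}|\le(C/\sqrt k)^{k-1}$, and $\mathbb E|\mu+g|^{k-1}\le(\mu+\sqrt k)^{k-1}$ for $g\sim N(0,1)$. These constants are absolute.

With probability at least $1-e^{-n/2}$ we have $\mu\le2\sqrt{n\nu}$. Taking $\varepsilon=c\min\{1,\sqrt{k/(n\nu)}\}$ makes the bound at most $2^{1-k}$. ∎

## 4. Proofs of Theorem 3 and Corollary 4

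**Theorem 3(a).** We apply Lemma 8 to relations among the columns. After reducing the modulus, $\sigma^2\asymp\log k$. Write $u=g/\|g\|$ with $g\sim N(0,I_k)$, and $\theta=L'g$. W.h.p.
$$\tfrac12\le\|g\|/\sqrt k\le2,\qquad\|g\|_\infty\le5\sqrt{\log k},\qquad k^{-1}\le L'\le k^A.$$

Take $\eta=k^{-2A-3}$, $r=\lceil2A\rceil+13$ and $b=\lfloor k/r\rfloor$. The conclusion of Lemma 7 then holds w.h.p. for the first $br$ coordinates of $g$.

On $[-\sqrt{\log k},\sqrt{\log k}]$ the Gaussian density is at least $ck^{-1/2}$, so w.h.p. every point of this interval is within $k^{-1/4}$ of some $g_j$. Each $|s|\le5\sqrt{\log k}$ is thus within $5k^{-1/4}\le(\log b)^{-1/2}$ of some $5g_j$. Hence $g$ is $(k,2\sqrt r+5,\eta)$-rich. The corresponding set $\mathcal A$ consists of $k^{O(1)}$ vectors of bounded norm.

For $a\in\mathcal A$, the statistic $e^{\sigma^2\|a\|^2/2}\frac1n\sum_i\cos\langle a,Y_i\rangle$ has mean $e^{-\langle a,\theta\rangle^2/2}$, and its terms are bounded by $k^{O(1)}$. Put $\mu=k^{-A-2}$. For $n\ge k^C$, w.h.p. all these statistics are within $\mu^2$ of their means.

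Let $\mathcal R$ consist of the $a$ whose statistic is at least $1-2\mu^2$. It contains every $a\in\mathcal A$ with $|\langle a,\theta\rangle|\le\mu$, and all its members satisfy $|\langle a,\theta\rangle|\le3\mu$. Lemma 8 therefore applies to $v=g$ with $\delta=3k^{-A-1}$. It gives $d(x/\|x\|,u)=O(k^{-A-1})$. ∎

**Theorem 3(b).** Given $u$ and the $\xi_i$, the law of the data has Kullback–Leibler divergence $nk\kappa$ from the uniform law. Moreover,
$$\kappa\le\int f^2-1=2\sum_{l\ge1}e^{-4\pi^2l^2/\Delta^2},$$
which is superpolynomially small in $k$. By Pinsker's inequality, the joint law of $u$ and the data is within total variation $o(1)$ of one in which they are independent. Hence $\mathbb E\langle\hat u,u\rangle^2\le1/k+o(1)$. ∎

**Corollary 4.** Run §3.1–3.3 with $\Delta_0=1$. In the strong case, estimate $\xi_i\theta$ for $i\le N$ by $x_i\tilde\theta$. By (3), (5) and item 1 of Lemma 9, the sup-norm error is at most $C(\log k)/\sqrt N+o(1)$. For all other rows, and for all rows in the weak case, use $D(Y_i)$ and Lemma 10.

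Return to the original units. If $C(A,\epsilon)$ is large, we have obtained vectors $P_i$ such that w.h.p.
$$\max_i\|P_i-\sqrt\nu\,\xi_iu\|_\infty\le\epsilon\sqrt{\log k}.$$
Output the point of $Y_i+\Delta\mathbb Z^k$ nearest to $P_i$. All outputs are correct if $\max_{i,j}|Z_{ij}|<\Delta/2-\epsilon\sqrt{\log k}$. This threshold is at least $(\sqrt2+0.4\epsilon)\sqrt{\log(nk)}$, so the event has probability $1-o(1)$.

For the converse, reveal every $\sqrt\nu\,\xi_iu$. The maximum a posteriori rule then chooses the smallest representative of each $Z_{ij}\bmod\Delta$. It succeeds with probability $\Pr(|Z_{11}|<\Delta/2)^{nk}$, which is $o(1)$ under the stated condition. ∎

## 5. Proof of Theorem 2

Here we do not reduce the modulus. By adding or discarding samples, take $n=\lfloor(1-\gamma)n^*\rfloor$ in (a) and $n=\lceil(1+\gamma)n^*\rceil$ in (b). Note that $\log L=\kappa n^*+O(1)$, and that both $k$ and $L$ are $e^{\Theta(n)}$. Now $\xi=(\xi_1,\dots,\xi_n)$.

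Write $u=g/\|g\|$ with $g\sim N(0,I_k)$. Then $\xi\theta^\top=\xi'(Lg)^\top$ with $\xi'=\xi\sqrt k/\|g\|$. Given $g$, the total variation distance between the law of $\xi'$ and $N(0,I_n)$ is $O(\sqrt n\,|k/\|g\|^2-1|)$, which tends to 0 in probability. **We may therefore assume $\theta=Lg$.** Given $\xi$, the pairs $(\theta_j,Y_{\cdot j})$ are then i.i.d., where $Y_{\cdot j}$ is the $j$-th column.

For $y\in\mathbb R^n$, let $\|y\|_{\mathbb T}$ be the Euclidean distance from $y$ to $2\pi\mathbb Z^n$, and let
$$\ell(y)=\frac1n\sum_i\log f(y_i).$$
The function $\ell$ is an average of bounded terms and is $(C/\sqrt n)$-Lipschitz. Below, $Z\sim N(0,I_n)$. We use two facts.

**(F1)** If $|t|\ge n/2$, then $t\xi\bmod2\pi$ has density $1+o(1)$, uniformly, relative to the uniform law. Indeed, by its Fourier series, each coordinate has density $1+O(e^{-n^2/8})$.

**(F2)** There is $c_1=c_1(\Delta)>0$ such that $\mathbb E\ell(y+\sigma Z)\le\kappa-c_1\|y\|_{\mathbb T}^2/n$ for all $y$. Indeed, $\kappa-\mathbb E\log f(y_i+\sigma Z_i)$ is the divergence of $f(\cdot-y_i)$ from $f$. The first Fourier coefficients of these densities differ by $e^{-\sigma^2/2}|1-e^{\mathrm iy_i}|$. By Pinsker's inequality, the divergence is at least $\frac12e^{-\sigma^2}|1-e^{\mathrm iy_i}|^2$.

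### 5.1 Part (a)

Let $m_j=\mathbb E[g_j\mid\xi,Y]$. Given $(\xi,Y)$ the $g_j$ are independent, so every unit-vector estimator satisfies
$$\mathbb E\langle\hat u,g\rangle^2\le k\,\mathbb Em_1^2+\mathbb E\|g\|_\infty^2=k\,\mathbb Em_1^2+O(\log k).$$
Since $\mathbb Em_1^4\le3$, it suffices to show that $\mathbb E|m_1|\to0$.

Let $P=e^{n\ell}$, and let $U$ be uniform on $(\mathbb R/2\pi\mathbb Z)^n$. Bayes' formula gives
$$\mathbb E|m_1|=\mathbb E_{\xi,U}\big|\mathbb E_{g_1}[g_1P(U-Lg_1\xi)]\big|.$$
Fix $\epsilon>0$ so small that $\Lambda:=e^{n(\kappa+\epsilon)}=o(L/n)$. Split $P=P_-+P_+$, where $P_-=P\mathbf 1_{P\le\Lambda}$. The contribution of $P_+$ is at most $\Pr(\ell(\sigma Z)>\kappa+\epsilon)=o(1)$.

By Cauchy–Schwarz, the square of the contribution of $P_-$ is at most $\mathbb E[g_1g_2H(g_1-g_2)]$, where
$$H(s)=\mathbb E_{\xi,U}[P_-(U)P_-(U+Ls\xi)]\in[0,\Lambda].$$
By (F1), $H(s)=(\mathbb EP_-(U))^2+o(1)$ uniformly for $|s|\ge n/L$. Subtracting this constant from $H$ does not change the expectation, because $\mathbb Eg_1g_2=0$. The expectation is therefore $o(1)+O(\Lambda n/L)=o(1)$. ∎

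### 5.2 Part (b)

Regard $\{t\xi\}_t$ as an unknown codebook and each column as a noisy codeword. We search for a codebook that decodes almost all columns unambiguously. We then show that any such codebook decodes them correctly up to a common scale.

**The estimator.** Call $x\in\mathbb R^n$ *separated* if $\|tx\|_{\mathbb T}\ge\delta\sqrt n$ for all $1\le|t|\le L^2$. The constant $\delta=\delta(\Delta)$ is fixed in Step 1. Then fix $\epsilon>0$ so small that
$$L\le e^{n(\kappa-4\epsilon)},\qquad\sqrt{2\epsilon/c_1}\le\delta/10.$$
Let $\mathcal X$ be the set of separated $x\in L^{-3}\mathbb Z^n$ with $\|x\|\le3\sqrt n$, so that $|\mathcal X|\le e^{O(n^2)}$. Let $\mathcal T=n^{-1}\mathbb Z\cap[-nL,nL]$.

For $x\in\mathcal X$, let $\hat t_x(y)$ maximize $\ell(y-tx)$ over $t\in\mathcal T$. Call $y$ *clear for $x$* if
$$\ell(y-\hat t_x(y)x)\ge\kappa-\epsilon,\qquad\ell(y-sx)\le\kappa-2\epsilon\ \text{ for all }s\in\mathcal T\text{ with }|s-\hat t_x(y)|>n.$$
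Choose $\hat x\in\mathcal X$ to maximize the number of clear columns. Put $\hat\theta_j=\hat t_{\hat x}(Y_{\cdot j})$ and $\hat u=\hat\theta/\|\hat\theta\|$.

**Step 1: the true codebook is a candidate.** For fixed $t\ge1$, the Lebesgue density of $t\xi\bmod2\pi$ is at most 1. So $\Pr(\|t\xi\|_{\mathbb T}\le3\delta\sqrt n)\le(C\delta)^n$ with $C$ absolute. Take a union bound over a $\delta/2$-net of $[1,L^2]$, using $L\le e^{\kappa n}$. For small $\delta$, with probability $1-e^{-cn}$,
$$\|\xi\|\le2\sqrt n,\qquad\|t\xi\|_{\mathbb T}\ge2\delta\sqrt n\quad\text{for }1\le|t|\le L^2.$$
On this event $\xi$ is separated, and its rounding $x^*$ to $L^{-3}\mathbb Z^n$ belongs to $\mathcal X$.

**Step 2: most columns are clear for $\hat x$.** Let $y=\theta_1\xi+\sigma Z$ be the first column. Given $\theta_1$, for $s\in\mathcal T$ with $|s-\theta_1|\ge n/2$, (F1) gives $\mathbb Ee^{n\ell(y-s\xi)}\le2$. By Markov's inequality, the probability that some such $s$ has $\ell(y-s\xi)>\kappa-3\epsilon$ is at most $2|\mathcal T|e^{-n(\kappa-3\epsilon)}\le e^{-cn}$.

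Also, with probability $1-e^{-cn}$, we have $|\theta_1|\le nL$ and $\ell(\sigma Z)\ge\kappa-\epsilon/2$. On the event of Step 1, rounding $\theta_1$ to $\mathcal T$ and $\xi$ to $x^*$ changes all these values of $\ell$ by $o(1)$. So $y$ is clear for $x^*$ with probability $1-e^{-cn}$.

By Markov's inequality, the same holds conditionally on $\xi$, with a smaller $c$, for all $\xi$ outside a set of probability $o(1)$. Fix such a $\xi$ that also satisfies Step 1. All further probabilities are conditional on it.

By Hoeffding's inequality and $|\mathcal X|\le e^{O(n^2)}$, with probability $1-o(1)$ the fraction of clear columns is within $k^{-1/3}$ of its mean for every $x\in\mathcal X$. Hence, for some constant $c_2>0$, the maximizer $\hat x$ lies in
$$\mathcal X_0=\{x\in\mathcal X:\Pr(Y_{\cdot1}\text{ is not clear for }x)\le e^{-c_2n}\}.$$
In Steps 3 and 4 we fix an arbitrary $x\in\mathcal X_0$.

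**Step 3: most true codewords are close to codewords of $x$.** Let $G$ be the set of $t\in\mathbb R$ such that $t\xi+\sigma Z$ is clear for $x$ with probability at least $\frac12$. Then $\Pr(\theta_1\notin G)\le2e^{-c_2n}$.

Suppose $y$ and $y'$ are clear and their decoded values differ by more than $n$. At $s=\hat t_x(y)$ we have $\ell(y-sx)-\ell(y'-sx)\ge\epsilon$. Therefore $\|y-y'\|\ge c\sqrt n$.

Fix $t\in G$, and let $\mu$ be a median of $\hat t_x(t\xi+\sigma Z)$ conditional on clarity. The event $\{\text{clear},\ \hat t_x\le\mu\}$ has probability at least $\frac14$. As a set of values of $Z$, it is at distance at least $c\sqrt n$ from $\{\text{clear},\ \hat t_x>\mu+n\}$. Gaussian concentration, applied on both sides of $\mu$, gives
$$\Pr\big(t\xi+\sigma Z\text{ is clear and }|\hat t_x(t\xi+\sigma Z)-\mu|>n\big)\le e^{-cn}.\tag{9}$$

At most $2n^2+1$ points of $\mathcal T$ lie within $n$ of $\mu$. So one of them, which we call $s(t)$, satisfies
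$$\Pr\big(\ell(t\xi-s(t)x+\sigma Z)\ge\kappa-\epsilon\big)\ge1/(6n^2).$$
By Hoeffding's inequality, the mean of this value of $\ell$ is at least $\kappa-2\epsilon$. Now (F2) gives
$$\|t\xi-s(t)x\|_{\mathbb T}\le\delta\sqrt n/10.\tag{10}$$

**Step 4: the correspondence is almost linear.** Put $B=Ln^{1/4}$. On $[-2B,2B]$ the density of $\theta_1$ is at least $cL^{-1}e^{-2\sqrt n}$. So $[-2B,2B]\setminus G$ has Lebesgue measure $o(B)$. Consequently, every $t\in[-B,B]$ can be written as $t_1-t_2$ with $t_1,t_2\in G$.

Choose such a representation for each $t$, and put $F(t)=s(t_1)-s(t_2)$. Then $F(t)\in n^{-1}\mathbb Z$, $|F(t)|\le2nL$, and
$$\|t\xi-F(t)x\|_{\mathbb T}\le\delta\sqrt n/5.\tag{11}$$
For $t,t',t+t'\in[-B,B]$, the number $z=F(t)+F(t')-F(t+t')$ satisfies $|z|\le L^2$ and $\|zx\|_{\mathbb T}<\delta\sqrt n$. Since $x$ is separated, $|z|<1$. Lemma 6 gives $\lambda_x$ with $|F(t)-\lambda_xt|\le5$ on $[-B,B]$.

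In the same way, (10), (11) and separation give $|s(t)-F(t)|<1$ for $t\in G\cap[-B,B]$. Combining this with (9) and $\Pr(|\theta_1|>B)\le2e^{-\sqrt n/2}$, we obtain
$$\Pr\big(|\hat t_x(Y_{\cdot1})-\lambda_x\theta_1|>3n\big)\le3e^{-\sqrt n/2}.\tag{12}$$

Finally, since $\xi$ is separated, (11) shows that $F$ is injective on the integers in $[0,B]$. Its values there lie in $n^{-1}\mathbb Z$ and in an interval of length $|\lambda_x|B+10$. Thus $\lfloor B\rfloor\le n(|\lambda_x|B+10)$, and so $|\lambda_x|\ge1/(2n)$.

**Step 5: conclusion.** Given $\xi$, the set $\mathcal X_0$ and the numbers $\lambda_x$ are deterministic. Apply Hoeffding's inequality to the events in (12), with a union bound over $\mathcal X_0$. With probability $1-o(1)$, all but a fraction $4e^{-\sqrt n/2}$ of the indices $j$ satisfy $|\hat\theta_j/\lambda_{\hat x}-\theta_j|\le6n^2$.

Also $\|\theta\|_\infty\le nL$ with probability $1-o(1)$, so each remaining error is at most $3n^2L$. Therefore
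$$\|\hat\theta/\lambda_{\hat x}-\theta\|^2\le36kn^4\big(1+L^2e^{-\sqrt n/2}\big)=o(kL^2).$$
Since $\|\theta\|^2/(kL^2)\to1$ in probability, $d(\hat u,u)\to0$ in probability. ∎

## References

1. E. Romanov and O. Ordentlich, *Spiked covariance estimation from modulo-reduced measurements*, AISTATS 2022; arXiv:2110.01150.
2. E. Romanov and O. Ordentlich, *Blind unwrapping of modulo reduced Gaussian vectors: recovering MSBs from LSBs*, IEEE Trans. Inf. Theory, 2021; arXiv:1901.10396.
3. G. D. Forney, M. Trott and S.-Y. Chung, *Sphere-bound-achieving coset codes and multilevel coset codes*, IEEE Trans. Inf. Theory, 2000.
4. O. Ordentlich and U. Erez, *Integer-forcing source coding*, IEEE Trans. Inf. Theory, 2017.
5. D. Gamarnik, E. Kızıldağ and I. Zadik, *Inference in high-dimensional linear regression via lattice basis reduction and integer relation detection*, arXiv:1910.10890.
6. F. Skof, *Sull'approssimazione delle applicazioni localmente δ-additive*, Atti Accad. Sci. Torino, 1983.
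7. G. Lueker, *Exponentially small bounds on the expected optimum of the partition and subset sum problems*, Random Structures & Algorithms, 1998.
8. E. Natale, D. Ferré, G. Giambartolomei, F. Giroire and F. Mallmann-Trenn, *On the sparsity of the strong lottery ticket hypothesis*, arXiv:2410.14754.
9. M. Brennan, G. Bresler and W. Huleihel, *Reducibility and computational lower bounds for problems with planted sparse structure*, COLT 2018.
10. A. Kuk, *Asymptotically unbiased estimation in generalized linear models with random effects*, J. Roy. Statist. Soc. B, 1995.
11. T. S. Han and S. Verdú, *Approximation theory of output statistics*, IEEE Trans. Inf. Theory, 1993.
12. Y. Yu, T. Wang and R. Samworth, *A useful variant of the Davis–Kahan theorem for statisticians*, Biometrika, 2015.
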